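\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\renewcommand{\S}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{teorema}{Theorem}[section]
\newtheorem{prop}[teorema]{Proposition}
\newtheorem{lemma}[teorema]{Lemma}
\newtheorem{definition}[teorema]{Definition}
\newtheorem{cor}[teorema]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teorema]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal regularity of strict critical subsolutions]
{Optimal regularity\\ of strict critical subsolutions\\ in the stationary ergodic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct critical subsolutions of class $C^1$, strict and smooth outside the random Aubry set, for stationary ergodic Hamiltonians which need not be differentiable in either variable. If the Hamiltonian is strongly convex in the momentum and has modulus of continuity $\mu$ in space, the gradient has modulus $\int_0^r\sqrt{\mu(s)}\,\mathrm ds/s$. This is optimal, and $C^1$ critical subsolutions may fail to exist when the integral diverges. Under mere uniform strict convexity, the exact threshold is Lipschitz continuity. The proofs rest on the invariance of subsolutions under semiconcave and semiconvex envelopes.
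\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a stationary ergodic Hamiltonian $H(x,p,\oo)$ on $\R^N\times\R^N\times\Omega$, continuous in $(x,p)$, convex and superlinear in $p$. We study the equation $H(x,Dv,\oo)=c$ at the lowest level $c$ for which there are admissible subsolutions, that is, subsolutions with stationary increments and sublinear growth. No such subsolution can be strict near a point of the random Aubry set, and so there is no room to mollify it there. We ask how regular a critical subsolution can nevertheless be, given the regularity of $H$.

In the deterministic case, Fathi and Siconolfi found $C^1$ critical subsolutions, strict outside the Aubry set, first for Tonelli Hamiltonians \cite{FS04} and then, on the torus, for strictly convex Hamiltonians which are Lipschitz in $x$ \cite{FS05}. For Tonelli Hamiltonians, Bernard \cite{Be07} reached the optimal class $C^{1,1}$ by composing the two Lax--Oleinik semigroups; see \cite{FFR} for noncompact manifolds and \cite{BZ} for discrete time. Davini and Siconolfi \cite{DS} proved that strict admissible subsolutions always exist in the stationary ergodic setting, and that they can be taken $C^{1,1}$ if $H$ is Tonelli with uniform $C^2$ bounds. The $C^{1,1}$ arguments in continuous time use the Hamiltonian flow.

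Less is known below the Lipschitz class. For H\"older coefficients there are regularity results for geodesics \cite{CH,LY} and semiconcavity estimates for solutions \cite{CC}. For continuous strictly convex Hamiltonians on the torus, Davini and Zavidovique \cite{DZ} proved that critical subsolutions are differentiable on a uniqueness set, and raised the problem of extending the $C^1$ theorem of \cite{FS05} to this generality.

Our main result, Theorem \ref{main}, gives all the conclusions of the regularity theorem of \cite{DS} with a modulus of continuity for the gradient which is computed from $H$. In addition, the subsolution is $C^\infty$ outside the Aubry set. In particular:
\begin{itemize}
\item[(a)] The class $C^{1,1}$ requires only a one--sided bound on the second differences of $H$. This covers the Tonelli case, and also $G(p)+V(x,\oo)$ with $G$ strongly convex and $V$ semiconvex.
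\item[(b)] If $H$ is strongly convex in $p$ and has modulus $\mu$ in $x$, the modulus of the gradient is of order
\begin{equation}\label{I}
I_\mu(r):=\int_0^r\frac{\sqrt{\mu(s)}}{s}\dd s,
\end{equation}
provided this is finite. Thus $\alpha$--H\"older Hamiltonians of this kind have strict critical subsolutions of class $C^{1,\alpha/2}$.
\item[(c)] If $H$ is Lipschitz in $x$, any uniform modulus of strict convexity gives the class $C^1$, with an explicit estimate.
\end{itemize}

We then prove in Theorem \ref{sharp} that (b) and (c) are sharp for every concave $\mu$ and every $N\ge2$, already for periodic Hamiltonians $G(p)-V(x)$. The modulus \eqref{I} cannot be improved. If the integral diverges, there may be no everywhere differentiable critical subsolution, even with $G$ quadratic. The same failure occurs, for a suitable strictly convex $G$, as soon as $\mu(r)/r$ is unbounded. This answers the problem of \cite{DZ} in the negative. To our knowledge (a), (b), the estimate in (c) and the counterexamples are new in the periodic case as well. As in \cite{DS}, the state space is $\R^N$ and our assumptions are uniform in $(x,\oo)$.

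We regularize by taking first a semiconvex and then a semiconcave envelope. The regularizing effect of such operations is a known principle, due in various forms to Lasry and Lions \cite{LL}, Kirchheim and Kristensen \cite{KK} and, for general moduli, Kry\v stof \cite{Kr}. By itself it gives no information on the equation, and Bernard remarks in \cite{Be10} that the theorem of \cite{Be07} does not seem to follow easily from the related insertion lemma of Ilmanen. Our key point is that suitable envelopes map subsolutions to subsolutions {\em at the same level}. They only average gradients which are far apart compared with their base points, and then the gain from convexity in $p$ pays for the dependence on $x$. The computation is in the spirit of the convex envelope method of Alvarez, Lasry and Lions \cite{ALL} and of the semiconcavity estimates of Ishii and Lions \cite{IL}.

Section \ref{basic} fixes the setting and recalls what we use from \cite{DS}. In Section \ref{cont} we smooth strict subsolutions outside the Aubry set, for any continuous convex Hamiltonian. Section \ref{convex} contains the main theorem and Section \ref{periodic} the counterexamples.

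\section{Basic material}\label{basic}

\subsection{Notations and preliminaries}
We write $B_r(x)$ for closed balls, $B_r=B_r(0)$, and $e_1$ for the first coordinate vector. A {\em modulus} is a continuous nondecreasing function $\R_+\to\R_+$ vanishing at $0$. A map $F$ {\em has modulus} $\mu$ if $|F(x)-F(y)|\le\mu(|x-y|)$ for all $x,y$. For a Lipschitz function $u$, we denote by $D^+u(x)$ the Fr\'echet superdifferential and by $\partial^cu(x)\supseteq D^+u(x)$ Clarke's generalized gradient.

We use the following standard facts, see \cite{Cl,FS05}. Here $F(x,p)$ is continuous, and convex in $p$.
\begin{itemize}
\item[(P1)] If $u$ is Lipschitz and $F(x,Du)\le0$ a.e.\ in an open set $U$, then $F(x,p)\le0$ for all $x\in U$ and $p\in\partial^cu(x)$.
\item[(P2)] The inequality $F(x,Du)\le 0$ a.e.\ passes to finite--valued suprema and infima of countable equi--Lipschitz families.
\item[(P3)] If $u$ is Lipschitz and $\gamma$ is absolutely continuous, then for a.e.\ $t$ there is $p\in\partial^cu(\gamma(t))$ with $(u\circ\gamma)'(t)=\langle p,\dot\gamma(t)\rangle$.
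\end{itemize}

\subsection{Stochastic Hamilton--Jacobi equations}
Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space with $L^2(\Omega)$ separable, and $(\tau_z)_{z\in\R^N}$ a jointly measurable, measure preserving, ergodic action on it. We always assume:
\begin{itemize}
\item[(H1)] $\oo\mapsto H(\cdot,\cdot,\oo)$ is measurable with values in $C(\R^N\times\R^N)$;
\item[(H2)] $H$ is convex in $p$;
\item[(H3)] $\zeta_1(|p|)\le H(x,p,\oo)\le\zeta_2(|p|)$, with $\zeta_1,\zeta_2$ continuous and superlinear;
\item[(H4)] $H(x+z,p,\oo)=H(x,p,\tau_z\oo)$ for all $x,z,p,\oo$.
\end{itemize}
By (H2) and (H3), $H$ is locally Lipschitz in $p$, uniformly in $(x,\oo)$. Its Fenchel transform in $p$ is denoted by $L$.

A Lipschitz random function $v$ has {\em stationary increments} if, for each $z$, the function $v(\cdot+z,\oo)-v(\cdot,\tau_z\oo)$ is almost surely (a.s.) constant on $\R^N$. It is {\em stationary} if the constant is $0$. It is {\em admissible} if it has stationary increments and $v(x,\oo)=o(|x|)$ at infinity a.s. The critical value is the least $a$ such that some admissible $v$ satisfies $H(x,Dv,\oo)\le a$ a.e., a.s. We normalize it to be $0$.

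Fix $\kappa>0$ such that $H(x,p,\oo)\le0$ implies $|p|\le\kappa$. Let $\S$ be the set of admissible critical subsolutions, taken $\kappa$--Lipschitz for every $\oo$. Let $\A(\oo)$ be the random Aubry set of \cite{DS}, a stationary closed random set which may be empty. We call $v\in\S$ {\em strict} if, a.s., each point outside $\A(\oo)$ has a neighborhood where the essential supremum of $H(x,Dv,\oo)$ is negative. All we need to know about $\A$ is the following, see \cite[Theorems 3.4, 3.12, 3.16 and Corollary 3.17]{DS}.

\begin{teorema}[Davini--Siconolfi]\label{known}
\begin{itemize}
\item[\em (i)] Strict subsolutions exist, and they are dense in $\S$ for the convergence in probability of $C(\R^N)$--valued random variables.
\item[\em (ii)] Let $v\in\S$. Almost surely, for each $x\in\A(\oo)$ there is a locally absolutely continuous $\eta:\R\to\R^N$ with $\eta(0)=x$ and
\[
v(\eta(b),\oo)-v(\eta(a),\oo)=\int_a^bL(\eta,\dot\eta,\oo)\dd t\qquad\hbox{for all $a<b$.}
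\]
\end{itemize}
\end{teorema}

\begin{lemma}\label{nostrict}
Let $v\in\S$. Almost surely, there are no $a>0$ and no open set $U$ meeting $\A(\oo)$ such that $H(x,Dv,\oo)\le-a$ a.e.\ in $U$.
\end{lemma}

\begin{proof}
Otherwise take $\eta$ as above with $\eta(0)\in U$. By (P1), (P3) and Fenchel's inequality, $(v\circ\eta)'\le L(\eta,\dot\eta,\oo)-a$ for a.e.\ $t$ near $0$, a contradiction.
\end{proof}

\section{Continuous Hamiltonians}\label{cont}

In this section only (H1)--(H4) are assumed. We adapt the smoothing by partitions of unity of \cite{FS04,FS05}. The partition must now be stationary, and we need to keep track of the modulus of the gradient.

\begin{teorema}\label{smooth}
For every strict $w\in\S$ and every $\eps>0$ there is a strict $w_\eps\in\S$ such that
\begin{itemize}
\item[\em (i)] $\|w_\eps(\cdot,\oo)-w(\cdot,\oo)\|_\infty<\eps$ for every $\oo$;
\item[\em (ii)] $w_\eps(\cdot,\oo)=w(\cdot,\oo)$ on $\A(\oo)$ a.s.;
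\item[\em (iii)] $w_\eps(\cdot,\oo)\in C^\infty(\R^N\setminus\A(\oo))$ a.s.
\end{itemize}
If all the functions $w(\cdot,\oo)$ are $C^1$ and their gradients have a common modulus $\vartheta$, we can require the same of $w_\eps$, with modulus $3\vartheta(r)+r$.
\end{teorema}

Let $\phi_s$ be a standard mollifier supported in $B_s$, and $w^s=w*\phi_s$. We measure strictness by the largest number $\rho(x,\oo)$ among the $r\in[0,1]$ for which
\begin{equation}\label{rho}
H(y,Dw^s(y,\oo),\oo)\le-r\qquad\hbox{whenever $|y-x|<r$ and $0<s<r$.}
\end{equation}
These $r$ form a closed interval containing $0$.

\begin{lemma}\label{lemrho}
The function $\rho$ is a stationary $1$--Lipschitz random function, and $\{\rho(\cdot,\oo)=0\}=\A(\oo)$ a.s.
\end{lemma}

\begin{proof}
It suffices to test \eqref{rho} on rational $y,s$, so $\rho(x,\cdot)$ is measurable. If \eqref{rho} holds for $(x,r)$, it holds for $(x',r-|x-x'|)$ when $|x-x'|\le r$. This gives the Lipschitz bound. Stationarity follows from that of $H$ and $Dw^s$.

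If $\rho(x)>0$, letting $s\to0$ gives $H(y,Dw(y))\le-\rho(x)$ a.e.\ near $x$, so $x\notin\A$ by Lemma \ref{nostrict}. Conversely, let $x\notin\A$. By strictness and the continuity of $H$, there is $r\in(0,1]$ such that $H(y,Dw(y'))\le-r$ for all $y\in B_{2r}(x)$ and a.e.\ $y'\in B_{2r}(x)$. Jensen's inequality then gives \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
For $k\ge-1$, let $\pi_k$ be the convolution of $\phi_{2^{-k-3}}$ with the characteristic function of $\{\rho>3\cdot2^{-k-2}\}$. Then $\pi_k=1$ where $\rho\ge2^{-k}$ and $\pi_k=0$ where $\rho\le2^{-k-1}$. Hence the functions $\chi_k=\pi_k-\pi_{k-1}$, $k\ge0$, are smooth, stationary and nonnegative. They form a locally finite partition of unity on $\{\rho>0\}$, and
\begin{equation}\label{supp}
\chi_k=0\quad\hbox{and}\quad D\chi_k=0\qquad\hbox{unless}\quad 2^{-k-1}<\rho<2^{-k+1}.
\end{equation}
Moreover $|D\chi_k|,|D^2\chi_k|\le C_k$ for deterministic constants $C_k\ge1$.

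Let $C_H$ be a Lipschitz constant of $H$ with respect to $p\in B_{\kappa+1}$, and let $a=\min\{1,\eps,1/C_H\}$. Choose $s_k\in(0,2^{-k-1})$ with $C_k\kappa s_k\le2^{-k-3}a$, and set
\[
g_k=w^{s_k}-w,\qquad w_\eps=w+\sum_{k\ge0}\chi_kg_k .
\]
Since $|g_k|\le\kappa s_k$, the series converges uniformly and (i) holds. Its sum is stationary, so $w_\eps$ has stationary increments and is sublinear. Truncating the series gives $(\kappa+1)$--Lipschitz approximations of $w_\eps$, so $w_\eps$ is Lipschitz.

On $\{\rho=0\}$ we have $w_\eps=w$, hence $Dw_\eps=Dw$ a.e.\ there. On $\{\rho>0\}$ the function $w_\eps=\sum\chi_kw^{s_k}$ is smooth, and
\[
Dw_\eps=\sum\chi_kDw^{s_k}+\sum g_kD\chi_k .
\]
By \eqref{rho}, \eqref{supp} and convexity, $H\le-\rho$ at the first sum. The second sum has at most two nonzero terms, each of norm at most $a\rho/4$. Thus $H(x,Dw_\eps)\le-\rho/2$ on $\{\rho>0\}$. It follows that $w_\eps$ is $\kappa$--Lipschitz and belongs to $\S$. By Lemma \ref{lemrho} it is strict and satisfies (ii) and (iii).

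For the last assertion, note that $|Dg_k|\le\vartheta(s_k)$ and that $Dg_k$ has modulus $2\vartheta$. Require also $C_k(\kappa s_k+\vartheta(s_k))\le2^{-k-2}$. Then $|D(\chi_kg_k)|\le2^{-k-2}$, so $w_\eps$ is $C^1$. With $r=|x-y|$, the product rule gives
\[
|D(\chi_kg_k)(x)-D(\chi_kg_k)(y)|\le2\chi_k(x)\vartheta(r)+2^{-k-1}r .
\]
Summing over $k$ concludes the proof.
\end{proof}

\section{Strictly convex Hamiltonians}\label{convex}

\subsection{Generalities}
The property of $H$ that we use is convexity along sufficiently steep segments of phase space. We write $x_\la=(1-\la)x_0+\la x_1$, and similarly $p_\la$.

\begin{definition}\label{defgauge}
Let $\Lambda\subset(0,1/2]$ be nonempty and at most countable. A family of moduli $(m_\la)_{\la\in\Lambda}$ is a {\em gauge} for $H$ if
\begin{equation}\label{gauge}
H(x_\la,p_\la,\oo)\le(1-\la)H(x_0,p_0,\oo)+\la H(x_1,p_1,\oo)-\la(1-\la)|x_1-x_0|^2
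\end{equation}
for all $\oo$ and all $\la\in\Lambda$, whenever
\[
p_0,p_1\in B_\kappa,\qquad |x_1-x_0|\le1,\qquad |p_1-p_0|\ge m_\la(|x_1-x_0|).
\]
A modulus $\Theta$ is {\em adapted} to $H$ if, for some gauge and every $r>0$,
\begin{equation}\label{adapted}
\inf\Big\{\sum_{k\ge0}m_{\la_k}(r_k)\,:\,\la_k\in\Lambda,\ r_0=r,\ r_{k+1}=\la_kr_k\Big\}\le\Theta(r).
\end{equation}
\end{definition}

The two main examples follow. The inequalities are required for all $x,\oo$, all $z\in B_1$ and all $p,q$ with $p\pm q\in B_\kappa$.
\begin{itemize}
\item[(R1)] There are $\nu>0$ and a modulus $\mu$ with $I_\mu(1)<\infty$ such that
\[
H(x+z,p+q,\oo)+H(x-z,p-q,\oo)-2H(x,p,\oo)\ge\nu|q|^2-\mu(|z|).
\]
\item[(R2)] We have $|H(x+z,p,\oo)-H(x,p,\oo)|\le C_0|z|$, and there is an increasing homeomorphism $\delta$ of $\R_+$ such that
\begin{equation}\label{uc}
H(x,p+q,\oo)+H(x,p-q,\oo)-2H(x,p,\oo)\ge\delta(|q|).
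\end{equation}
\end{itemize}
We call $H$ {\em uniformly convex} if \eqref{uc} holds, and {\em strongly convex} if it holds with $\delta(s)=\nu s^2$.

\begin{prop}\label{examples}
Under {\em (R1)}, the modulus $\nu^{-1/2}(3I_\mu(r)+4r)$ is adapted to $H$. Under {\em (R2)}, the modulus $2\delta^{-1}((2C_0+1)r)$ is adapted to $H$.
\end{prop}

\begin{proof}
Under (R1), take $\Lambda=\{1/2\}$ and $m_{1/2}(r)=2\sqrt{(\mu(r/2)+r^2)/\nu}$. Then \eqref{gauge} follows with $2z=x_1-x_0$ and $2q=p_1-p_0$. To get \eqref{adapted}, use
\[
\sum_{k\ge0}\sqrt{\mu(2^{-k-1}r)}\le I_\mu(r)/\log2 .
\]

Under (R2), take $\Lambda=\{1/n:n\ge2\}$ and $m_\la(r)=2\delta^{-1}((2C_0+1)r)$ for all $\la$. Let $r=|x_1-x_0|\le1$ and $|p_1-p_0|\ge m_\la(r)$. The function
\[
g(t)=(1-t)H(x_\la,p_0)+tH(x_\la,p_1)-H(x_\la,p_t)
\]
is concave and vanishes at $0$. Hence $g(\la)\ge2\la g(1/2)\ge\la(2C_0+1)r$. Replacing $x_\la$ by $x_0$ and $x_1$ in the first two terms of $g(\la)$ costs at most $2\la(1-\la)C_0r$, which proves \eqref{gauge}. Finally, small $\la_k$ make $\sum_{k\ge1}m_{\la_k}(r_k)$ as small as we wish.
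\end{proof}

\begin{oss}\label{scope}
The Tonelli Hamiltonians of \cite{DS} are $C^2$, with $|D^2H|\le C$ and $D^2_{pp}H\ge2\nu\,\mathrm{Id}$ on $\R^N\times B_\kappa\times\Omega$ for some $C,\nu>0$. Their second derivative in the direction $(z,q)$ is at least $2\nu|q|^2-2C|z||q|-C|z|^2\ge\nu|q|^2-C'|z|^2$. So they satisfy (R1) with $\mu(r)=C'r^2$. The same is true of finite maxima of such Hamiltonians, and of $G(p)+V(x,\oo)$ with $G$ strongly convex and $V+C|x|^2$ convex.

A strongly convex $H$ with modulus $\mu$ in $x$ satisfies (R1), with $2\mu$ in place of $\mu$, whenever $I_\mu(1)<\infty$. By compactness, every periodic, locally Lipschitz, strictly convex Hamiltonian satisfies (R2).
\end{oss}

\subsection{Regular strict subsolutions}
We can now state the main theorem.

\begin{teorema}\label{main}
Let $H$ satisfy {\em (H1)--(H4)} and let $\Theta$ be a modulus adapted to $H$. Then $\S$ contains a strict subsolution of class $C^1$ in $\R^N$.

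In fact, for every strict $w\in\S$ and every $\eps>0$ there is a strict $w_\eps\in\S$ such that
\begin{itemize}
\item[\em (i)] $\|w_\eps(\cdot,\oo)-w(\cdot,\oo)\|_\infty<\eps$ for every $\oo$;
\item[\em (ii)] $w_\eps(\cdot,\oo)=w(\cdot,\oo)$ on $\A(\oo)$ a.s.;
\item[\em (iii)] $w_\eps(\cdot,\oo)\in C^\infty(\R^N\setminus\A(\oo))$ a.s.;
\item[\em (iv)] for every $\oo$, the function $w_\eps(\cdot,\oo)$ is $C^1$ in $\R^N$ and
\[
|Dw_\eps(x,\oo)-Dw_\eps(y,\oo)|\le12\,\Theta(|x-y|)+C|x-y|,
\]
where $C$ depends only on $\kappa$ and $\eps$.
\end{itemize}
\end{teorema}

Together with Proposition \ref{examples} and Theorem \ref{known}--(i), this gives:

\begin{cor}\label{dense}
Under {\em (R1)} or {\em (R2)}, the strict subsolutions which are $C^1$ in $\R^N$ and $C^\infty$ outside the Aubry set are dense in $\S$ for the convergence in probability. If {\em (R1)} holds with $\mu(r)=Cr^\alpha$, $0<\alpha\le2$, the same is true with $C^{1,\alpha/2}$ in place of $C^1$.
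\end{cor}

By Remark \ref{scope}, the case $\alpha=2$ of Theorem \ref{main} contains \cite[Theorem 4.7]{DS}.

The first three steps of the proof are deterministic, and we drop $\oo$. Fix a gauge satisfying \eqref{adapted} and a constant $K\ge4\kappa$. For a $\kappa$--Lipschitz function $u$, $\la\in\Lambda$ and $z\in\R^N$, set
\begin{gather*}
A_{\la,z}u(x)=(1-\la)\,u(x-\la z)+\la\,u(x+(1-\la)z),\\
\Phi_\la(z)=\la(1-\la)\int_0^{|z|}\big(m_\la(s)+Ks\big)\dd s,\\
M^+_\la u=\sup_{z}\big(A_{\la,z}u-\Phi_\la(z)\big),\qquad M^+u=\sup_{\la\in\Lambda}M_\la^+u,\qquad E^+u=\sup_n\,(M^+)^nu .
\end{gather*}
Taking $z=0$ shows that $M_\la^+u\ge u$, so the last supremum is an increasing limit. We put $M_\la^-u=-M_\la^+(-u)$, and define $M^-$ and $E^-$ in the same way. The next lemma is a version of the principle of \cite{LL,KK,Kr} recalled in the Introduction.

\begin{lemma}\label{envelope}
All the operators $M_\la^\pm$, $M^\pm$, $E^\pm$ preserve $\kappa$--Lipschitz functions and commute with translations and with the addition of constants. Moreover $0\le\pm(E^\pm u-u)\le\kappa^2/2K$, and $v=E^+E^-u$ satisfies
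\begin{equation}\label{twosided}
|A_{\la,z}v-v|\le\Phi_\la(z)\qquad\hbox{for all $\la\in\Lambda$ and $z\in\R^N$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$. The paraboloid $P(x)=u(y)+\kappa^2/2K+K|x-y|^2/2$ lies above $u$, and
\[
A_{\la,z}P-P=\la(1-\la)K|z|^2/2\le\Phi_\la(z).
\]
By induction $(M^+)^nu\le P$, whence $E^+u(y)\le u(y)+\kappa^2/2K$. The bound for $E^-$ is symmetric. All suprema being finite, the first assertion is clear.

Letting $n\to\infty$ in $A_{\la,z}(M^+)^nu-\Phi_\la(z)\le(M^+)^{n+1}u$, we see that every $g$ in the range of $E^+$ satisfies $A_{\la,z}g-g\le\Phi_\la(z)$. Symmetrically, $E^-u$ belongs to the class
\[
\mathcal C=\{g\,:\,g\le A_{\la,z}g+\Phi_\la(z)\ \hbox{ for all $\la,z$}\}.
\]
This class is stable under translations, addition of constants, convex combinations and finite--valued suprema. It is therefore stable under $E^+$, and so $v\in\mathcal C$.
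\end{proof}

\begin{lemma}\label{C1}
A Lipschitz function $v$ satisfying \eqref{twosided} is of class $C^1$, and $Dv$ has modulus $4(\Theta(r)+Kr)$.
\end{lemma}

\begin{proof}
Let $v$ be differentiable at $x$, let $|e|=1$, and put $Q(r)=(v(x+re)-v(x))/r$. The value of $A_{\la,re}v-v$ at $x+\la re$ is $\la r(Q(r)-Q(\la r))$. Hence
\[
|Q(r)-Q(\la r)|\le m_\la(r)+Kr/2 .
\]
Sum this along a sequence as in \eqref{adapted}, for which $r_k\le2^{-k}r$, and take the infimum. We get $|Q(r)-\langle Dv(x),e\rangle|\le\Theta(r)+Kr$. Thus on $B_r(x)$ the function $v$ differs from its first order Taylor polynomial at $x$ by at most $r(\Theta(r)+Kr)$.

Let $y$ be another point of differentiability and $r=|x-y|$. The Taylor polynomials at $x$ and $y$ differ by at most $2r(\Theta(r)+Kr)$ on $B_{r/2}((x+y)/2)$. The oscillation of their difference on this ball is $r|Dv(x)-Dv(y)|$. So $Dv$ has the stated modulus on a set of full measure, and the assertion follows.
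\end{proof}

The equation enters only through the next result.

\begin{prop}\label{key}
Let $f:\R^N\to\R$ be such that $f+|x|^2/2$ is convex. Let $u$ be $\kappa$--Lipschitz, with $H(x,Du)\le-f$ a.e. Then, for every $\la\in\Lambda$,
\begin{equation}\label{gain}
H(x,DM_\la^\pm u)\le-f-\frac{(M_\la^\pm u-u)^2}{2\kappa^2}\qquad\hbox{a.e.\ in $\R^N$.}
\end{equation}
Consequently $M^\pm u$ and $E^\pm u$ are a.e.\ subsolutions of $H\le-f$.
\end{prop}

\begin{proof}
Let $U=M^+_\la u$ be differentiable at $x$, with gradient $p$. We have
\begin{equation}\label{crude}
A_{\la,z}u(x)-\Phi_\la(z)-u(x)\le\la(1-\la)\big(2\kappa|z|-K|z|^2/2\big).
\end{equation}
So the supremum defining $U(x)$ is attained at some $z$ with $|z|\le4\kappa/K\le1$. Put $x_0=x-\la z$ and $x_1=x+(1-\la)z$, so that $x_\la=x$. By the definition of $U$,
\[
(1-\la)u(y_0)+\la u(y_1)\le U(y_\la)+\Phi_\la(y_1-y_0)\qquad\hbox{for all $y_0,y_1$,}
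\]
with equality at $(x_0,x_1)$. The right--hand side is differentiable at that point. Write $D\Phi_\la(z)=\la(1-\la)\xi$, where $|\xi|=m_\la(|z|)+K|z|$. Varying $y_0$ and $y_1$ separately, we find
\[
p_0:=p-\la\xi\in D^+u(x_0),\qquad p_1:=p+(1-\la)\xi\in D^+u(x_1).
\]
Thus $p_i\in B_\kappa$ and, by (P1), $H(x_i,p_i)\le-f(x_i)$ for $i=0,1$. Moreover $p_\la=p$ and $|p_1-p_0|\ge m_\la(|z|)$. By \eqref{gauge} and the assumption on $f$,
\[
H(x,p)\le-A_{\la,z}f(x)-\la(1-\la)|z|^2\le-f(x)-\tfrac12\la(1-\la)|z|^2 .
\]
Finally, \eqref{crude} and $4\la(1-\la)\le1$ give $(U(x)-u(x))^2\le\kappa^2\la(1-\la)|z|^2$. This proves \eqref{gain} for $M_\la^+$.

For $M_\la^-$, apply the above to $-u$ and $H(x,-p)$, which has the same gauge. The last assertion follows from (P2) and induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K=4\kappa+2\kappa^2/\eps$ and let the operators act for each fixed $\oo$. They preserve measurability, because all suprema can be taken over countable sets. They preserve admissibility by Lemma \ref{envelope}. By Proposition \ref{key} with $f=0$, they map $\S$ into itself.

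Let $u\in\S$. By \eqref{gain}, $H(x,DM_\la^\pm u)$ is bounded above by a negative constant near any point where $M_\la^\pm u\ne u$. Lemma \ref{nostrict}, applied to $M^\pm_\la u$, shows that $M_\la^\pm u=u$ on $\A(\oo)$ a.s. Since $\Lambda$ is countable, the same holds for $M^\pm u$, for the iterates, and for $E^\pm u$.

Now let $v=E^+E^-w$. Then $v\in\S$, $v=w$ on $\A(\oo)$ a.s., and $|v-w|\le\kappa^2/2K<\eps/2$. By Lemmas \ref{envelope} and \ref{C1}, for every $\oo$ the function $v(\cdot,\oo)$ is $C^1$ and its gradient has modulus $4(\Theta(r)+Kr)$.

To see that $v$ is strict, we encode strictness in a potential, as in \cite{Be07}. Fix $\oo$ such that $w(\cdot,\oo)$ is a subsolution, strict outside $\A(\oo)\neq\R^N$. Cover $\R^N\setminus\A(\oo)$ by countably many open balls, with centers $y_j$ and radii $r_j\le1$, on which $H(x,Dw)\le-r_j^2$ a.e. Set
\[
f(x)=\sup_j\,\tfrac12\big(r_j^2-|x-y_j|^2\big)_+ .
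\]
Then $f+|x|^2/2$ is finite and convex, so $f$ is continuous. Moreover $f>0$ outside $\A(\oo)$ and $H(x,Dw)\le-f$ a.e. Two applications of Proposition \ref{key} give $H(x,Dv)\le-f$, so $v$ is strict. No measurability of $f$ in $\oo$ is needed, since $v$ does not depend on $f$.

We conclude by applying Theorem \ref{smooth} to $v$ and $\eps/2$. This gives (iv) with $C=12K+1$. A strict $w$ to start from exists by Theorem \ref{known}.
\end{proof}

\section{Periodic Hamiltonians and optimality}\label{periodic}

A $\Z^N$--periodic Hamiltonian $H(x,p)$ enters our setting as $H(x+\oo,p)$, with $\Omega=\R^N/\Z^N$. Integer translations act trivially on $\Omega$. Hence an admissible function changes by a constant under each of them, and this constant is $0$ by sublinearity. So admissible functions are a.s.\ periodic, and it is enough to study periodic subsolutions of $H(x,Dv)\le a$.

Throughout this section $N\ge2$ and $\mu$ is a nonzero concave modulus. In particular $\mu(r)/r$ is nonincreasing. The letter $C$ denotes positive constants which may vary from line to line.

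\begin{teorema}\label{sharp}
In each case below there is a Hamiltonian $H(x,p)=G(p)-V(x)$, with $G$ strictly convex and superlinear and $V$ periodic with modulus $C\mu$, whose critical value is $0$ and whose periodic critical subsolution $\psi$ is unique up to constants. It has the stated properties at some point $x^*$.
\begin{itemize}
\item[\em (i)] If $I_\mu(1)=\infty$: $G(p)=|p+e_1|^2$, and $\psi$ is not differentiable at $x^*$.
\item[\em (ii)] If $I_\mu(1)<\infty$: $G(p)=|p+e_1|^2$, $\psi$ is $C^1$, and for all small $r$
\[
\max_{x\in B_r(x^*)}|D\psi(x)-D\psi(x^*)|\ge I_\mu(r)/C .
\]
\item[\em (iii)] If $\mu(r)/r\to\infty$ as $r\to0$: $\psi$ is not differentiable at $x^*$.
\end{itemize}
\end{teorema}

For instance, (i) applies if $\mu(r)=|\log r|^{-2}$ near $0$, and (iii) if $\mu(r)=r|\log r|$ near $0$. With Corollary \ref{dense} and Remark \ref{scope} we obtain two exact thresholds.

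\begin{cor}
Consider the stationary ergodic Hamiltonians which, for $p\in B_\kappa$, have a multiple of $\mu$ as a modulus in $x$.
\begin{itemize}
\item[\em (i)] All the strongly convex ones have an admissible critical subsolution of class $C^1$ if and only if $I_\mu(1)<\infty$.
\item[\em (ii)] All the uniformly convex ones have an admissible critical subsolution of class $C^1$ if and only if $\mu(r)=O(r)$.
\end{itemize}
\end{cor}

\begin{oss}
The exponent $\alpha/2$ of Corollary \ref{dense} is optimal for every $\alpha\in(0,2]$, by a variant of the example in \cite{Be07}. In dimension one, take $H=(p+b)^2-|\sin\pi x|^\alpha$ with $b=\int_0^1|\sin\pi x|^{\alpha/2}\dd x$. Integration over a period shows that every periodic subsolution of $H\le0$ has derivative $|\sin\pi x|^{\alpha/2}-b$.
\end{oss}

We first reduce Theorem \ref{sharp} to a local construction in the plane. The idea is to follow a local perturbation by its mirror image, so that all characteristics close up.

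\begin{lemma}\label{rigid}
Let $G:\R^2\to\R$ be strictly convex, superlinear and even in $p_2$. Let $\varphi$ be Lipschitz, compactly supported in $(-\frac14,\frac14)^2$ and $C^1$ outside the origin. Assume that
\begin{itemize}
\item[\em (a)] $G(D\varphi)$ has modulus $C\mu$ on $\R^2\setminus\{0\}$;
\item[\em (b)] $\inf\{q_1\,:\,q\in\partial G(D\varphi(x)),\ x\ne0\}>0$.
\end{itemize}
Let $x^*=(\frac14,0)$, and let $\psi$ be the $\Z^2$--periodic function, odd in $x_1$, equal to $\varphi(x-x^*)$ on $[0,\frac12]\times[-\frac12,\frac12]$. Then $G(D\psi)$ extends to a periodic function $V$ with modulus $C\mu$, and every periodic subsolution of $G(Dv)\le V$ differs from $\psi$ by a constant. In particular, $G-V$ has critical value $0$.

The same holds in $\R^N$ for $G(p_1,p_2)+p_3^2+\dots+p_N^2$, with $\psi$ and $V$ independent of $x_3,\dots,x_N$.
\end{lemma}

\begin{proof}
Write $x=(t,y)$ and $\Sigma=\pm x^*+\Z^2$. Changing $t$ into $-t$ preserves $\psi_t$ and changes the sign of $\psi_y$. Thus $G(D\psi)-G(0)$ is a sum of disjointly supported copies of $G(D\varphi)-G(0)$, and the assertion on $V$ follows.

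For $x\notin\Sigma$, let $J(x)=\{q_2/q_1:q\in\partial G(D\psi(x))\}$. By (b) these are compact intervals contained in a fixed $[-R,R]$. Put $J=[-R,R]$ on $\Sigma$. Then $J$ is upper semicontinuous and $J(-t,y)=-J(t,y)$. A differential inclusion with bounded, upper semicontinuous right--hand side and nonempty compact convex values has global solutions through every point \cite[Chapter 2]{AC}. We solve $\dot y\in J(t,y)$ on $[0,\frac12]$ and extend $y$ as an even function. In this way every point with $|t|<\frac12$ lies on a curve $\gamma(t)=(t,y(t))$ such that
\[
\dot y\in J(\gamma)\quad\hbox{a.e.},\qquad \gamma(\tfrac12)=\gamma(-\tfrac12)+e_1 .
\]

Let $v$ be a periodic subsolution and $F=v-\psi$. If $x\notin\Sigma$ and $\xi\in\partial^cF(x)$, then $G(D\psi(x)+\xi)\le G(D\psi(x))$ by (P1). By strict convexity,
\begin{equation}\label{decr}
\hbox{either}\quad\xi=0\qquad\hbox{or}\qquad\xi_1+j\xi_2<0\quad\hbox{for all $j\in J(x)$.}
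\end{equation}
By (P3), $F$ is nonincreasing along each $\gamma$. By periodicity it is constant along $\gamma$.

Suppose that $F$ is differentiable at $x=\gamma(t_0)\notin\Sigma$. Let $j$ be a cluster value of the difference quotients of $y$ at $t_0$. Then $j\in J(x)$ by upper semicontinuity, and $\langle DF(x),(1,j)\rangle=0$. So \eqref{decr} forces $DF(x)=0$. Hence $F$ is constant.

In $\R^N$ the alternative \eqref{decr} is unchanged, and we use the same curves with $x_3,\dots,x_N$ fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}--(i),(ii)]
We build a function whose gradient has length almost $1$ and turns by an angle of order $\sqrt{\mu(r)}$ at each dyadic scale $r$.

\smallskip
{\em Step 1: the scales.} Replacing $\mu$ by $\min\{\mu,1\}$, we assume $\mu\le1$. The function $\ell(r)=r/\sqrt{\mu(r)}$ satisfies $\frac12\le r\ell'(r)/\ell(r)\le1$ a.e., by concavity. It is a homeomorphism of $(0,\infty)$, and its inverse $d=d(s)$ satisfies
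\begin{equation}\label{scales}
d\le s,\qquad d^2/s^2=\mu(d),\qquad d/s\le d'\le2d/s\quad\hbox{a.e.}
\end{equation}
For a constant $a\in(0,\frac14]$, set
\[
g(s)=a\int_s^\infty(1-8t)_+\,\frac{d(t)}{t^2}\dd t,\qquad\theta(s)=\sin g(s).
\]
The substitution $t=\ell(r)$ shows that $g(0^+)<\infty$ if and only if $I_\mu(1)<\infty$. In that case it also gives
\begin{equation}\label{phase}
g(0^+)-g(\ell(r))\ge\tfrac a4I_\mu(r)\qquad\hbox{for small $r$,}
\end{equation}
and we choose $a$ so that $g(0^+)\le1$. In both cases, \eqref{scales} yields
\begin{equation}\label{theta}
|\theta'|\le\frac{d}{4s^2},\qquad|\theta''|\le\frac{Cd}{s^3}\quad\hbox{a.e.}
\end{equation}

\smallskip
{\em Step 2: the function.} Let $e=(\cos\theta,\sin\theta)$ and $e^\perp=(-\sin\theta,\cos\theta)$. Then $e'=\theta'e^\perp$, and $e(s)=e_1$ for $s\ge\frac18$. Let $T(s,x)$ be the projection of $\langle e^\perp(s),x\rangle$ onto the interval $[-d(s),d(s)]$, and define
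\[
\varphi(x)=-\int_{|x|}^\infty\theta'(s)\,T(s,x)\dd s,\qquad u(x)=x_1+\varphi(x).
\]
Since $|\theta'T|\le\mu(d)/4$, the function $\varphi$ is continuous. It vanishes outside $B_{1/8}$.

Let $x\ne0$ and $\Gamma(s,x)=d(s)-|\langle e^\perp(s),x\rangle|$. By \eqref{scales} and \eqref{theta}, $\partial_s\Gamma\ge d/2s$ for a.e.\ $s\ge|x|$. Hence $\{s\ge|x|:\Gamma(s,x)\ge0\}$ is a half--line $[\sigma(x),\infty)$. Differentiating under the integral sign, we get
\begin{equation}\label{Du}
Du(x)=e(\sigma(x))+W(x)\frac x{|x|},\qquad W(x):=\theta'(|x|)\,T(|x|,x).
\end{equation}

We claim that
\begin{equation}\label{esigma}
|e(\sigma(x))-e(\sigma(x'))|\le\frac{|x-x'|}{\min\{|x|,|x'|\}} .
\end{equation}
Assume $\sigma(x)<\sigma(x')$ and let $b=\max\{\sigma(x),|x'|\}\le\sigma(x')$. Then $b-\sigma(x)\le|x-x'|$. If $b<\sigma(x')$, then $\Gamma(\sigma(x'),x')=0$, while $\Gamma(b,x')\ge\Gamma(b,x)-|x-x'|\ge-|x-x'|$. Splitting the integral at $b$, we obtain in all cases
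\[
\int_{\sigma(x)}^{\sigma(x')}\frac{d(s)}{2s}\dd s\le2|x-x'| .
\]
Now \eqref{esigma} follows from \eqref{theta} and $\sigma(x)\ge|x|$.

Thus $\varphi$ is Lipschitz, and $C^1$ outside the origin. For $G(p)=|p+e_1|^2$ we have $DG(D\varphi)=2Du$. Since $\partial_1u\ge\cos1-\frac14>0$, condition (b) of Lemma \ref{rigid} holds.

\smallskip
{\em Step 3: the potential.} We check condition (a) for
\[
P:=G(D\varphi)-1=2W\,\big\langle e(\sigma),x/|x|\big\rangle+W^2 .
\]
Write $s=|x|$ and $d=d(s)$. The map $x\mapsto T(|x|,x)$ is locally $2$--Lipschitz. Hence \eqref{scales} and \eqref{theta} give $|W|\le\mu(d)/4$ and $|DW|\le Cd/s^2=C\mu(d)/d$. With \eqref{esigma} and $d\le s$, we deduce
\[
|P|\le C\mu(d),\qquad|DP|\le C\mu(d)/d\quad\hbox{a.e.}
\]
Let $|x|\ge|x'|>0$ and $r=|x-x'|$. If $d(|x|)\le2r$, the first bound gives $|P(x)-P(x')|\le C\mu(r)$. Otherwise $r<|x|/2$, and on $B_r(x)$ we have $d\ge d(|x|/2)\ge d(|x|)/4>r/2$. The second bound then gives the same conclusion. So Lemma \ref{rigid} applies.

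\smallskip
{\em Step 4: the origin.} If $0<|x|\le r$, then $\sigma(x)\le\ell(r)$. Therefore
\begin{equation}\label{blowup}
\big|u(x)-\langle e(\ell(r)),x\rangle\big|=\Big|\int_{|x|}^{\ell(r)}\theta'T\dd s\Big|\le\ell(r)\mu(r)=r\sqrt{\mu(r)} .
\end{equation}
It follows that $u$ is differentiable at $0$ if and only if $e(s)$ converges as $s\to0$. If $I_\mu(1)=\infty$, then $\theta$ oscillates between $-1$ and $1$ as $s\to0$. This proves (i).

If $I_\mu(1)<\infty$, then $Du(0)=e(0^+)$, and $u$ is $C^1$ by \eqref{Du}. The point $x_r=r\,e^\perp(\ell(r))$ satisfies $\sigma(x_r)=\ell(r)$. By \eqref{Du}, \eqref{phase} and $0\le g\le1$,
\[
|Du(x_r)-Du(0)|\ge|e(\ell(r))-e(0^+)|-\mu(r)\ge I_\mu(r)/C-\mu(r)
\]
for small $r$. Concavity gives $I_\mu(r)\ge2\sqrt{\mu(r)}$, so $\mu(r)=o(I_\mu(r))$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}--(iii)]
This time the gradient travels back and forth along a strictly convex curve which is very close to a polygon, crossing one side at each scale.

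\smallskip
{\em Step 1: the scales and the curve.} Since $\mu(r)/r\to\infty$, we can choose positive numbers $\ell_k,d_k$, $k\ge1$, with
\[
\ell_1=\tfrac1{100},\qquad d_k\le2^{-k}\ell_k\min\{1,\mu(d_k)\},\qquad\ell_{k+1}=d_k/10 .
\]
Let $b_0=0,b_1,b_2,\dots$ be the sequence which, for $n=1,2,\dots$ in turn, goes from $0$ to $1$ and back to $0$ by steps of length $2^{-n}$. Define $n(k)$ by $|b_k-b_{k-1}|=2^{-n(k)}$, and let $\eta_j=\min\{d_k:n(k)\le j\}$. Set
\[
h(s)=(|s|-1)_+^2+\sum_{j\ge1}4^{-j-1}\eta_j\sum_{q\in2^{-j}\Z\cap(-1,1)}|s-q| .
\]
This function is even. It is strictly convex, because its corners are dense in $[-1,1]$. The $j$--th term is $2^{-j-1}\eta_j$--Lipschitz, so $h$ is $1$--Lipschitz on $[-1,1]$. Between $b_{k-1}$ and $b_k$ the terms with $j\le n(k)$ are affine. Hence the oscillation of $h'$ on that open interval is at most $\sum_{j>n(k)}2^{-j}\eta_j\le d_k$. Therefore
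\[
g_k(s):=h\big((1-s)b_{k-1}+sb_k\big)-(1-s)h(b_{k-1})-s\,h(b_k)
\]
is $d_k$--Lipschitz on $[0,1]$, and it vanishes at $0$ and $1$. Let $c_k\in[-1,1]$ be the slope of the chord of $h$ between $b_{k-1}$ and $b_k$.

\smallskip
{\em Step 2: the function.} Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Let $X(s)=\int_0^s\chi$. Define
\[
u(t,y)=\sum_{k\ge1}(b_k-b_{k-1})\,d_k\,\chi\Big(\frac t{\ell_k}\Big)X\Big(\frac{y-c_kt}{d_k}\Big),
\]
and put
\[
\alpha_k=\chi\Big(\frac t{\ell_k}\Big)\chi\Big(\frac{y-c_kt}{d_k}\Big),\qquad
\beta_k=(b_k-b_{k-1})\frac{d_k}{\ell_k}\,\chi'\Big(\frac t{\ell_k}\Big)X\Big(\frac{y-c_kt}{d_k}\Big).
\]
The support of $\alpha_k$ lies in $\{|t|\le2\ell_k,\ |y|\le4\ell_k\}$, so $\alpha_k=1$ on the support of $\alpha_{k+1}$. Also $|\beta_k|\le C2^{-k}$. Hence $u$ is continuous, and $C^1$ outside the origin, where
\[
u_y=\sum_k(b_k-b_{k-1})\alpha_k,\qquad u_t=\sum_k\beta_k-\sum_k\big(h(b_k)-h(b_{k-1})\big)\alpha_k .
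\]
At each point other than the origin there is an index $i$ such that $\alpha_k=1$ for $k<i$ and $\alpha_k=0$ for $k>i$. The sums containing $\alpha_k$ therefore telescope. We find that $0\le u_y\le1$, that $u$ is Lipschitz, and that
\begin{equation}\label{residual}
u_t+h(u_y)=h(0)+\sum_k\big(\beta_k+g_k(\alpha_k)\big).
\end{equation}

\smallskip
{\em Step 3: the Hamiltonian.} Both $\beta_k$ and $g_k(\alpha_k)$ are bounded by $Cd_k/\ell_k$ and are $(C/\ell_k)$--Lipschitz, with $C$ independent of $k$. By concavity of $\mu$, they have modulus
\[
\frac C{\ell_k}\min\{r,d_k\}\le\frac{Cd_k}{\ell_k\,\mu(d_k)}\,\mu(r)\le C2^{-k}\mu(r).
\]
So $\sum\beta_k$ and the function in \eqref{residual} have modulus $C\mu$.

Let $\varphi(t,y)=\chi(10y)\,u(t,y)$, which is compactly supported in $(-\frac14,\frac14)^2$. For $|y|\le\frac1{10}$ we have $\varphi=u$. For $|y|\ge\frac1{20}$ all the $\alpha_k$ vanish, and
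\[
\varphi_t+h(\varphi_y)=\chi(10y)\sum_k\beta_k+h\big(10\chi'(10y)\,u\big).
\]
Bounded Lipschitz functions have modulus $C\mu$. Hence $\varphi_t+h(\varphi_y)$ is bounded and has modulus $C\mu$ on $\R^2\setminus\{0\}$. With $R=\|D\varphi\|_\infty$, set
\[
G(p)=\max\big\{\exp(p_1+h(p_2)),\ |p|^2-R^2\big\}.
\]
Both entries are strictly convex, so $G$ is strictly convex. It is superlinear and even in $p_2$. It equals the exponential in a neighborhood of $B_R$, which gives (a) and (b). So Lemma \ref{rigid} applies.

\smallskip
{\em Step 4: the origin.} We have $u(0,0)=0$, and $u_y(0,y)=b_k$ for $2d_{k+1}\le y\le d_k$. Thus
\[
\big|u(0,d_k)/d_k-b_k\big|\le2d_{k+1}/d_k\to0 .
\]
The sequence $b_k$ takes each of the values $0$ and $1$ infinitely often, so $u$ is not differentiable at the origin.
\end{proof}

\end{document}
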